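# Optimal Monte Carlo Complexity for the Neutron Transport Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cox, Harris, Kyprianou and Wang showed that the leading eigenvalue $\lambda_*$ of the neutron transport equation can be estimated with root mean squared error $\varepsilon$ at cost $O(\varepsilon^{-4})$ for a critical medium, and at cost $\exp(O(1/\varepsilon))$ otherwise. We determine the optimal cost. Whatever the sign of $\lambda_*$, one algorithm, which needs no prior knowledge of the medium, achieves this accuracy at cost $(K_*+o(1))\varepsilon^{-2}$. The constant $K_*$ is explicit in terms of the leading eigenfunctions. It is the best possible, in a local minimax sense, among all algorithms that learn about the medium by simulating physical neutrons. The exponent $2$ cannot be improved even by algorithms that read the cross-sections directly.

## 1. Introduction: the neutron transport equation

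Let $D\subset\mathbb R^3$ be a non-empty, open, bounded, smooth and convex domain. Let $V=\{v\in\mathbb R^3:v_{\min}\le|v|\le v_{\max}\}$, where $0<v_{\min}<v_{\max}<\infty$. Points of $E=D\times V$ are written $x=(r,v)$. The backward neutron transport equation (NTE) is
$$
\partial_t\psi_t=v\cdot\nabla\psi_t-\sigma\psi_t+\int_V(\sigma_{\mathtt s}\pi_{\mathtt s}+\sigma_{\mathtt f}\pi_{\mathtt f})(r,v,v')\,\psi_t(r,v')\,dv',
$$
with $\psi_0=g$ and $\psi_t=0$ at outgoing boundary points. Here $\sigma_{\mathtt s}(x)$ and $\sigma_{\mathtt f}(x)$ are the scattering and fission rates, and $\sigma=\sigma_{\mathtt s}+\sigma_{\mathtt f}$. The probability density $\pi_{\mathtt s}(x,\cdot)$ describes the velocity after a scattering, and $\pi_{\mathtt f}(x,\cdot)$ is the mean density of the velocities released by a fission. All of these are only assumed measurable. We keep the labels of [4] for the following hypotheses.

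**(H1)** The functions $\sigma_{\mathtt s},\sigma_{\mathtt f},\pi_{\mathtt s},\pi_{\mathtt f}$ are bounded.

**(H2)** $\inf_{r,v,v'}(\sigma_{\mathtt s}\pi_{\mathtt s}+\sigma_{\mathtt f}\pi_{\mathtt f})>0$.

**(H4)** A fission releases at most $n_{\max}$ neutrons, for some $n_{\max}>1$.

Solutions grow at an exponential rate $\lambda_*$, whose sign decides whether a reactor is subcritical, critical or supercritical. The complexity analysis of Monte Carlo estimators of $\lambda_*$ was begun in [4]. This paper identifies the least possible cost, including its leading constant.

## 2. Stochastic representation and spectral asymptotics

We write $\mu(g)=\int g\,d\mu$. The supremum norm is $\|\cdot\|$, and the $L^p$ norm of a random variable is $\|\cdot\|_p$.

### 2.1 The neutron branching process

In the neutron branching process (NBP), neutrons move independently in straight lines and are removed on leaving $D$. A neutron at $x$ collides at rate $\sigma(x)$. It is then replaced by a counting measure $z$ on $\{r\}\times V$, which has one atom for a scattering and at most $n_{\max}$ atoms for a fission. Capture is a fission with $z=0$.

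Let $q(x,dz)$ be the rate of collisions with outcome $z$, where outcomes are labelled as scatterings or fissions. We call $q$ the *medium*. Let $X_t$ be the counting measure of the neutrons alive at time $t$, and let $\psi_tg(x)=\mathbb E_x[X_t(g)]$. This semigroup is the unique locally bounded solution of the mild NTE [4, Section 2],
$$
\psi_tg=\mathtt U_tg+\int_0^t\mathtt U_s\mathtt B\,\psi_{t-s}g\,ds,\qquad \mathtt Bf(x)=\int q(x,dz)\big(z(f)-f(x)\big),\tag{2.1}
$$
where $\mathtt U_tg(r,v)=g(r+vt,v)\mathbf 1_{\{r+vt\in D\}}$.

### 2.2 The leading eigentriple

We use the following Perron–Frobenius property.

**(PF)** There are $\lambda_*\in\mathbb R$, a bounded function $\varphi\ge0$, a probability measure $\nu=\tilde\varphi\,dx$ with $\nu(\varphi)=1$, and $C,\gamma>0$, such that $P_t:=e^{-\lambda_*t}\psi_t$ satisfies $P_t\varphi=\varphi$, $\nu P_t=\nu$ and
$$
\|P_tg-\nu(g)\varphi\|\le Ce^{-\gamma t}\|g\|\qquad\text{for all $t\ge0$ and bounded measurable $g$.}
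$$

**Theorem 2.1** (Horton, Kyprianou and Villemonais [10]; see [4, Theorem 3.1]). *(H1) and (H2) imply (PF).*

A medium is *admissible* if it satisfies (H1), (H4) and (PF). Our results hold for all admissible media, and hence under (H1), (H2) and (H4).

The process $W_t=e^{-\lambda_*t}X_t(\varphi)$ is a martingale. Define
$$
\Delta(x,z)=z(\varphi)-\varphi(x),\qquad \mathcal V(x)=\int q(x,dz)\,\Delta(x,z)^2,\qquad \alpha(x)=\int q(x,dz)\,z(1).
$$
Thus $\alpha=\sigma_{\mathtt s}+\sigma_{\mathtt f}\int_V\pi_{\mathtt f}\,dv'$. The constant that governs the problem is
$$
\boxed{\,K_*=\Big(\int_E\tilde\varphi\,\sqrt{\alpha\mathcal V}\,dx\Big)^2.}\tag{2.2}
$$
Lemma A.1 shows that $\nu(\mathcal V)>0$, so $K_*>0$ under (H2).

### 2.3 Cost

Following [4, Section 5], we charge one unit for each scattering and one for each fission neutron. So $\mathtt{Cost}$ is the number of neutrons emerging from simulated collisions. An NBP run from $x$ for time $\delta$ has expected cost
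$$
c_\delta(x)=\int_0^\delta\psi_s\alpha(x)\,ds .
$$
We account separately for *restarts*, meaning launches of an NBP from a single neutron, and for arithmetic operations.

The estimator of $e^{\lambda_*}$ in [4] is the $t$-th root of an empirical mean of independent copies of $X_t(g)$. Theorem 5.3 there bounds the cost of mean squared error $\varepsilon^2$ by $C\varepsilon^{-4}$ when $\lambda_*=0$, and by $Ce^{c/\varepsilon}$ when $\lambda_*\ne0$. The random walk estimators of that paper also have exponential bounds in general.

Section 3 describes our scheme and Section 4 bounds its cost. Section 5 gives the matching lower bounds, and Section 6 relates the results to other work. Most proofs are in the appendices.

## 3. A stratified Monte Carlo scheme

For an integer $\ell\ge1$, let $\mathcal A_\ell$ be the partition of $E$ induced by the grid of half-open cubes of side $1/\ell$ in $\mathbb R^6$. It has $O(\ell^6)$ cells. A *design of size $\ell$* consists of:

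- a time step $\delta\in\{1,1/2,\dots,1/\ell\}$;
- a function $h:E\to[1/\ell,\ell]$ taking a constant value $h_A$ on each $A\in\mathcal A_\ell$.

Let $\mu$ be the uniform probability measure on $E$. Since $\nu\ll\mu$, we have $\phi:=\mu(\varphi)>0$.

**Algorithm 3.1.** The inputs are a design, an integer $t\ge3$ and a number $N\ge1$.

**Step 1.** Set $t_0=\lceil\sqrt t\,\rceil$, $t_1=t_0+t$ and $\Gamma_0=\mu$.

**Step 2.** For $s=0,\delta,\dots,t_1-\delta$, consider each cell $A$ with $\Gamma_s(A)>0$. Draw
$$
N_A=\big\lceil Nh_A\Gamma_s(A)/\Gamma_s(1)\big\rceil
$$
independent points from $\Gamma_s(\cdot\mid A)$. Run an independent NBP from each for time $\delta$, obtaining $X^{A,1}_\delta,\dots,X^{A,N_A}_\delta$. Set
$$
\Gamma_{s+\delta}=\sum_A\frac{\Gamma_s(A)}{N_A}\sum_{k=1}^{N_A}X^{A,k}_\delta .
$$

**Step 3.** If $\Gamma_{t_1}=0$, return $\hat\lambda=0$. Otherwise return
$$
\hat\lambda=\frac1t\log\frac{\Gamma_{t_1}(1)}{\Gamma_{t_0}(1)},\qquad\text{truncated to }[-\log t,\log t].
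$$

Step 2 is binned resampling, as in the weighted ensemble method [11, 16]. It keeps the population under control for either sign of $\lambda_*$. The ratio in Step 3 cancels the prefactor in $\psi_t1\sim e^{\lambda_*t}\varphi$, which causes the bias of order $1/t$ in [4].

The performance of a design is described by
$$
a_A=\frac{\nu(\mathbf 1_Ac_\delta)}{\delta},\qquad b_A=\frac1\delta\min_{y\in\mathbb R}\int_A\mathbb E_x[(W_\delta-y)^2]\,\nu(dx),
$$
$$
\mathsf a=\sum_Ah_Aa_A,\qquad \mathsf b=\sum_Ab_A/h_A .
$$
The minimum defining $b_A$ is attained at the $\nu$-average $y_A\in[0,\|\varphi\|]$ of $\varphi$ on $A$. We take $y_A=0$ if $\nu(A)=0$. The next algorithm estimates these coefficients and then chooses the design.

**Algorithm 3.2.** Given $\varepsilon$, set $t=\lceil\varepsilon^{-1/2}\rceil$. Take any integer $\ell=\ell(\varepsilon)$ with $\ell\to\infty$ as $\varepsilon\to0$ and $\ell\le\sqrt{\log t}$.

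**Step 1.** For each $\delta\in\{1,\dots,1/\ell\}$, perform $t$ independent copies of the following experiment.

- Run an NBP for time $\ell$ from a point with law $\mu$.
- From each surviving neutron $j$, at configuration $x_j$, run an NBP for time $\delta$ and record its cost $C_j$.
- From the outcome of that run, make two conditionally independent continuations of length $\ell-\delta$. Record their final population sizes $Y_j$ and $Y_j'$.

**Step 2.** For each $\delta$, let $\operatorname{av}$ denote the average over all neutrons $j$ from the $t$ experiments. Put $\bar Y=\operatorname{av}(Y_j)$ and
$$
\hat a_A=\frac1\delta\operatorname{av}\big(\mathbf 1_A(x_j)C_j\big),\qquad
\hat b_A=\frac1\delta\Big[\min_{0\le y\le\ell}\operatorname{av}\Big(\mathbf 1_A(x_j)\Big(\frac{Y_j}{\bar Y}-y\Big)\Big(\frac{Y'_j}{\bar Y}-y\Big)\Big)\Big]^+ .
$$

**Step 3.** Define $\hat{\mathsf a},\hat{\mathsf b}$ from these estimates, and choose a design of size $\ell$ minimising $\hat{\mathsf a}+\hat{\mathsf b}$. For each $\delta$, this means taking $h_A=(\hat b_A/\hat a_A)^{1/2}$ truncated to $[1/\ell,\ell]$, with $h_A=\ell$ if $\hat a_A=0$. If an average in Step 2 is undefined, take $\delta=h=\hat{\mathsf b}=1$ instead.

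**Step 4.** Run Algorithm 3.1, with fresh randomness, using this design and
$$
N=\frac{\min(\hat{\mathsf b},\ell)+1/\ell}{\varepsilon^2t}.
$$

## 4. Complexity analysis

The basic estimate is proved in Appendix B.

**Proposition 4.1** (Error and cost of a design). *Fix an admissible medium. As $t\to\infty$, uniformly over designs of size $\ell\le\log t$ and over $t^2\le N\le t^4$, Algorithm 3.1 satisfies*
$$
\mathbb E[(\hat\lambda-\lambda_*)^2]\le\frac{\mathsf b+O(t^{-1/3})}{Nt},\qquad \mathbb E[\mathtt{Cost}]\le\big(\mathsf a+O(t^{-1/3})\big)Nt .
$$
*The expected number of restarts and operations is $O(\ell^2Nt)$. Moreover, for every $k$,*
$$
\mathbb E[(e^{\hat\lambda}-e^{\lambda_*})^2]\le(e^{2\lambda_*}+o(1))\,\mathbb E[(\hat\lambda-\lambda_*)^2]+O(t^{-k}).
$$

**Corollary 4.2** (Complexity in all three regimes). *For every admissible medium, both $\lambda_*$ and $e^{\lambda_*}$ can be estimated with mean squared error at most $\varepsilon^2$ using $O(\varepsilon^{-2})$ collisions, restarts and operations in expectation.*

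*Proof.* Take $\ell=\delta=h=1$, $t=\lceil\varepsilon^{-1/2}\rceil$ and $N=C\varepsilon^{-2}/t$, with $C$ large. ∎

To find the best constant, we optimise over designs. The next two results are proved in Appendix C.

**Lemma 4.3.** *We have $\limsup_{\ell\to\infty}\min(\mathsf a+\mathsf b)\le2\sqrt{K_*}$, where the minimum is over designs of size $\ell$.*

**Lemma 4.4.** *With probability $1-O(t^{-k})$ for every $k$, the estimates in Algorithm 3.2 are well defined and satisfy*
$$
|\hat{\mathsf a}-\mathsf a|+|\hat{\mathsf b}-\mathsf b|\le C\ell^{10}e^{-\gamma\ell}
$$
*for all designs of size $\ell$. Steps 1–3 take $t^{1+o(1)}$ collisions, restarts and operations in expectation.*

**Theorem 4.5** (Sharp Monte Carlo complexity). *For every admissible medium, Algorithm 3.2 satisfies*
$$
\mathbb E[(\hat\lambda-\lambda_*)^2]\le\varepsilon^2\quad\text{for all small }\varepsilon,\qquad\qquad \mathbb E[\mathtt{Cost}]\le(K_*+o(1))\,\varepsilon^{-2}.
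$$
*The expected number of restarts and operations is $O(\ell^2\varepsilon^{-2})$, where $\ell(\varepsilon)$ may diverge arbitrarily slowly.*

*Proof.* For small $\varepsilon$, every possible outcome of Steps 1–3 gives $t^2\le N\le t^4$. Condition on an outcome in the event of Lemma 4.4. By Lemma 4.3, the chosen design has $\mathsf a+\mathsf b\le2\sqrt{K_*}+o(1)$. In particular $\mathsf b$ is bounded, and
$$
\mathsf a\mathsf b\le K_*+o(1),\qquad Nt\varepsilon^2=\mathsf b+1/\ell+o(1/\ell).
$$
Proposition 4.1 bounds the conditional mean squared error by
$$
\varepsilon^2\,\frac{\mathsf b+o(1/\ell)}{\mathsf b+1/\ell+o(1/\ell)}\le\varepsilon^2(1-c/\ell)
$$
for some $c>0$. It bounds the conditional cost by $(\mathsf a\mathsf b+o(1))\varepsilon^{-2}$.

On the complementary event, the squared error and the conditional expected work are at most polynomial in $t$. Their contributions are therefore $O(t^{-k})$ for every $k$. Finally, Steps 1–3 cost $o(\varepsilon^{-2})$. ∎

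**Remark 4.6.** For a given medium and $\eta>0$, Lemma 4.3 also supplies a fixed design with cost at most $(K_*+\eta)\varepsilon^{-2}$ and only $O(\varepsilon^{-2})$ restarts and operations. The near-optimal designs constructed in its proof have $h\approx\sqrt{\mathcal V/\alpha}$. So it is this function, rather than $\varphi$ itself, that should guide the splitting of physical neutrons. ⋄

## 5. Lower bounds

No lower bound can hold at a single medium, since an algorithm could output its eigenvalue without simulating. We therefore consider arbitrarily small neighbourhoods in the distance
$$
d(q,q')=\inf\{\eta\ge0:e^{-\eta}q\le q'\le e^{\eta}q\}.
$$
By Lemma A.2, admissibility is an open condition and $K_*$ is continuous. Media at finite distance from one satisfying (H2) also satisfy (H2). Hence the following theorems remain valid within the class of media studied in [4].

### 5.1 Algorithms that simulate physical neutrons

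An *analog algorithm* accesses $q$ only through requests $(x,s)\in E\times(0,\infty)$. In response, a neutron is launched from $x$ and followed until it collides, leaves $D$, or has flown for time $s$. The algorithm is told the duration of the flight and the outcome of the collision, if any.

Requests may depend measurably on earlier answers and on private randomness. The algorithm must stop almost surely and return an estimate. It pays only $\mathtt{Cost}$; all other computation is free. This class contains the NBP estimator of [4] and Algorithms 3.1 and 3.2. It allows any adaptive use of splitting, roulette and population control, and any post-processing.

**Theorem 5.1** (Optimality of the constant). *Let $q$ be admissible, let $0<K<K_*(q)$ and let $\eta>0$. Consider the requirement*
$$
\mathbb E_{q'}[(\hat\lambda-\lambda_*(q'))^2]\le\varepsilon^2\quad\text{and}\quad\mathbb E_{q'}[\mathtt{Cost}]\le K\varepsilon^{-2}.\tag{5.1}
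$$

1. *For all small $\varepsilon$, no analog algorithm satisfies (5.1) for every admissible $q'$ with $d(q,q')\le\eta$.*
2. *For any family of analog algorithms indexed by $\varepsilon$, there is a fixed admissible $q'$ with $d(q,q')\le\eta$ for which (5.1) fails along a sequence $\varepsilon\to0$.*

Part 2 matches Theorem 4.5 exactly. Suppose that a family of analog algorithms satisfies the two bounds of that theorem for every admissible medium, with an upper semicontinuous function $K(q)$ in place of $K_*(q)$. Then $K\ge K_*$ everywhere.

### 5.2 Algorithms that read the cross-sections

A *table algorithm* chooses positions $r\in D$, adaptively and possibly at random. At each it is given the complete collision data $q((r,\cdot),\cdot)$. This covers every method implemented through finitely many point evaluations of the cross-sections, including importance sampling and deterministic discretisations.

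**Theorem 5.2** (Optimality of the exponent). *Let $q$ be admissible and $\eta>0$. There is $c>0$ with the following property for all small $\varepsilon$. If a table algorithm has mean squared error at most $\varepsilon^2$ for every admissible $q'$ with $d(q,q')\le\eta$, then for one of these media its expected number of queries is at least $c\varepsilon^{-2}$.*

Given an upper bound on $\sigma$, an NBP run of length at most one can be simulated by rejection sampling with $O(1)$ expected queries. The constants in Proposition 4.1 are uniform near $q$, by Lemma A.2. So the query complexity on every small ball is of exact order $\varepsilon^{-2}$.

## 6. Discussion

### 6.1 Relation to existing methods

Particle approximations of leading eigenvalues were developed in [7], and with hard obstacles in [6]. For bounded potentials without hard killing, [1, 15] give time-uniform errors of order $N^{-1/2}$ and biases of order $N^{-1}$. The exponent $2$ in Corollary 4.2 is what this literature leads one to expect. In the present setting neutrons are killed at the boundary and $\inf\varphi=0$. Cox, Horton and Villemonais [5] handle the NTE through an $h$-transform; the constant in their main $L^2$ bound grows exponentially with time.

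For the generational eigenvalue $k_{\mathtt{eff}}$, Cox, Davis, Hofstadler and Kyprianou [3] recently proved an error bound for Monte Carlo power iteration. Its main terms are $N^{-1/2}+\tau^T/k$, with $\tau<1$, burn-in $T$ and $k$ active generations. This corresponds to a cost of order $\varepsilon^{-2}\log(1/\varepsilon)$. Proposition 4.1 avoids such a logarithm because its squared error also decreases with the length of the run.

The closest precedent for (2.2) is due to Webber, Aristoff and Simpson [16]. For ergodic averages of a Markov chain, they show that the best asymptotic variance among weighted ensemble schemes is the squared mean of a local standard deviation. We borrow binned resampling and this square-root allocation principle. Balancing variance against cost in splitting also has a long history in particle transport and rendering; see [12, 14].

The proof of Theorem 5.1 follows the Hodges–Lehmann use of the information inequality [9]. That of Theorem 5.2 adapts Bakhvalov's random-sign method for quadrature [2]. To our knowledge, the constant $K_*$, its attainment without prior information, and the two lower bounds for $\lambda_*$ are new.

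### 6.2 Scope

The sharp constant concerns analog algorithms and the cost of Section 2.3. If restarts are charged, or the cross-sections can be read, our results determine the order $\varepsilon^{-2}$ but not the constant. The results are asymptotic, and how small $\varepsilon$ must be depends on the constants in (PF).

## Appendix A. Moments and perturbations

**Lemma A.1.** *Let $q$ be admissible.*

1. *The population size and the cost up to time $s$ have $L^p$ norms at most $e^{C_p(s+1)}$, uniformly in the starting point.*
2. $\operatorname{Var}_x(W_t)=\int_0^te^{-2\lambda_*s}\psi_s\mathcal V(x)\,ds$.
3. $\nu(\mathcal V)>0$.

*Proof.* Let $\bar N_s$ be one plus the cost up to time $s$. It dominates the population size, and it jumps by at most $n_{\max}$, at rate at most $\|\sigma\|\bar N_s$. Localisation and Grönwall's lemma applied to $\bar N_s^p$ give part 1.

Taking $g=\varphi$ in (2.1) gives
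$$
e^{-\lambda_*t}\mathtt U_t\varphi=\varphi-\int_0^te^{-\lambda_*s}\mathtt U_s\mathtt B\varphi\,ds .
$$
Between collisions, and also at the exit time, a neutron's contribution to $W$ is therefore continuous, with drift $-e^{-\lambda_*s}\mathtt B\varphi$. At a collision $W$ jumps by $e^{-\lambda_*s}\Delta(x,z)$, and $\int q(x,dz)\Delta(x,z)=\mathtt B\varphi(x)$. Thus $W-W_0$ is the compensated sum of these jumps. Its predictable quadratic variation is $\int_0^te^{-2\lambda_*s}X_s(\mathcal V)\,ds$, which gives part 2.

If $\nu(\mathcal V)=0$, then part 2 gives $W_t=\varphi(x)$ almost surely, for $\nu$-almost every starting point $x$. For $t>\operatorname{diam}(D)/v_{\min}$, however, $W_t=0$ with positive probability, since the first neutron may leave without colliding. This contradicts $\nu(\varphi)=1$. ∎

**Lemma A.2.** *Let $q$ be admissible. All media $q'$ sufficiently close to $q$ are admissible, with common constants in (PF). As $d(q,q')\to0$, we have $\lambda_*'\to\lambda_*$, $\varphi'\to\varphi$ uniformly, and $\nu'\to\nu$ in total variation. In particular $K_*$ is continuous. For any two admissible media,*
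$$
(\lambda_*'-\lambda_*)\,\nu(\varphi')=\nu\big((\mathtt B'-\mathtt B)\varphi'\big).\tag{A.1}
$$

*Proof.* Conditions (H1) and (H4) pass to $q'$, and $\|\mathtt B'-\mathtt B\|\to0$ in operator norm. By (2.1) and Grönwall's lemma,
$$
\psi'_t-\psi_t=\int_0^t\psi_s(\mathtt B'-\mathtt B)\psi'_{t-s}\,ds.\tag{A.2}
$$
Hence $\psi_1'\to\psi_1$ in operator norm on the bounded measurable functions.

By (PF), $e^{\lambda_*}$ is an algebraically simple eigenvalue of $\psi_1$, with projection $\varphi\otimes\nu$. The rest of the spectrum has modulus at most $e^{\lambda_*-\gamma}$. Such a separation of the spectrum persists under small perturbations in norm, with continuous eigenvalue and projection, and with a uniformly bounded resolvent on a separating circle [13, Chapter IV, §3]. Thus $\psi'_1$ has a simple eigenvalue $\rho'\to e^{\lambda_*}$, with rank-one projection $\Pi'\to\varphi\otimes\nu$, and
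$$
\|(\rho')^{-n}\psi'_n-\Pi'\|\le C'e^{-\gamma n/2}
$$
uniformly near $q$.

The eigenvalue $\rho'$ is real, since the operator is real and has only one eigenvalue near $e^{\lambda_*}$. So $\Pi'$ is a norm limit of positive kernels, and $\Pi'=\varphi'\otimes\nu'$ with $\varphi'=\Pi'1$ and $\nu'=\nu\Pi'/\nu(\varphi')$. Iterating (2.1) shows that $\psi'_n$ preserves the class of functions vanishing Lebesgue-almost everywhere. Hence $\nu'$ is absolutely continuous.

Each $\psi'_s$ commutes with $\Pi'$. It acts on the range of $\Pi'$ by a scalar that is multiplicative and locally bounded in $s$, and so equals $(\rho')^s$. This gives (PF) at all real times, together with the stated continuity.

Finally, apply (A.2) to $\varphi'$ and integrate against $\nu$. Dividing by $\int_0^te^{\lambda_*s+\lambda_*'(t-s)}ds$ gives (A.1). ∎

## Appendix B. Error and cost of a design

*Proof of Proposition 4.1.* Constants may depend on $\|\sigma\|$, $n_{\max}$, $|\lambda_*|$, $1/\phi$, the geometry and the constants in (PF), but not on the design, $N$ or $t$. All times belong to $\delta\mathbb Z\cap[0,t_1]$. Put $Z_s=e^{-\lambda_*s}\Gamma_s$, and let $\mathcal F_s$ be the history of the algorithm up to the construction of $\Gamma_s$.

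**Step 1: moment bounds.** For bounded $g$, let
$$
\xi_s(g)=Z_s(g)-Z_{s-\delta}(P_\delta g).
$$
Given $\mathcal F_{s-\delta}$, this is a sum of independent centred variables. Each is a centred copy of $e^{-\lambda_*\delta}X_\delta(g)$ multiplied by a weight $Z_{s-\delta}(A)/N_A$. The weights sum to $Z_{s-\delta}(1)$, and each is at most $\ell Z_{s-\delta}(1)/N$.

For martingale differences and $p\ge2$, the inequalities of Burkholder and Minkowski give
$$
\Big\|\sum_k\zeta_k\Big\|_p^2\le C_p\sum_k\|\zeta_k\|_p^2.\tag{B.1}
$$
Applying this conditionally, together with Lemma A.1, gives
$$
\|\xi_s(g)\|_p^2\le C_p\,\frac\ell N\,z_p^2\,\|g\|^2,\qquad z_p:=\max_s\|Z_s(1)\|_p .
$$
Here $z_p<\infty$, by induction on $s$. Telescoping yields
$$
Z_s(g)-\mu(P_sg)=\sum_{0<u\le s}\xi_u(P_{s-u}g),
$$
and a second application of (B.1) gives
$$
\|Z_s(g)-\mu(P_sg)\|_p^2\le C_p\,\frac\ell N\,z_p^2\sum_{0<u\le s}\|P_{s-u}g\|^2.\tag{B.2}
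$$

The sum has at most $2t\ell$ terms, and the operators $P_s$ are uniformly bounded. Taking $g=1$ gives $z_p\le C+C_p\ell\sqrt{t/N}\,z_p$. Since $N\ge t^2$ and $\ell\le\log t$, it follows that $z_p\le2C$ for large $t$. Combining (B.2) with (PF), we obtain
$$
\|Z_s(g)-\phi\,\nu(g)\|_p\le C_p\,\ell\,t^{-1/2}\|g\|,\qquad t_0\le s\le t_1.\tag{B.3}
$$

For $g=1-\varphi$ we have $\nu(g)=0$, and so $\|P_sg\|\le Ce^{-\gamma s}$. The sum in (B.2) is then $O(\ell)$. Also $e^{-\gamma t_0}=O(N^{-1/2})$, because $N\le t^4$. Therefore
$$
\|Z_s(1)-Z_s(\varphi)\|_2\le C\ell N^{-1/2},\qquad t_0\le s\le t_1.\tag{B.4}
$$

**Step 2: the principal martingale.** Since $P_\delta\varphi=\varphi$, the process $Z_s(\varphi)$ is a martingale with increments $\xi_s(\varphi)$. For $x\in A$, put $w(x)=\mathbb E_x[(W_\delta-y_A)^2]$. Then $\|w\|\le C$ and $\nu(w/h)=\delta\mathsf b$, so $\mathsf b\le C\ell^2$.

A variance is at most the second moment about any constant. Hence, summing over occupied cells,
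$$
\mathbb E[\xi_{s+\delta}(\varphi)^2\mid\mathcal F_s]\le\sum_A\frac{Z_s(A)^2}{N_A}\,\frac{Z_s(\mathbf 1_Aw)}{Z_s(A)}\le\frac{Z_s(1)\,Z_s(w/h)}{N}.
$$
For $s\ge t_0$, (B.3) gives
$$
\mathbb E[Z_s(1)Z_s(w/h)]=\phi^2\delta\mathsf b+O(\ell^2t^{-1/2}).
$$
Sum over the $t/\delta$ steps between $t_0$ and $t_1$, and use (B.4) at both endpoints. The result is
$$
\|Z_{t_1}(1)-Z_{t_0}(1)\|_2^2\le\frac{\phi^2t}{N}\big(\mathsf b+O(\ell^3t^{-1/2})\big).\tag{B.5}
$$

**Step 3: the estimator.** Let $G$ be the event that $|Z_s(1)/\phi-1|\le t^{-2/5}$ for both $s=t_0$ and $s=t_1$. By (B.3) with large $p$, we have $\mathbb P(G^c)=O(t^{-k})$ for every $k$. On $G$, the truncation is inactive for large $t$, and
$$
|\hat\lambda-\lambda_*|=\frac1t\Big|\log\frac{Z_{t_1}(1)}{Z_{t_0}(1)}\Big|\le\frac{|Z_{t_1}(1)-Z_{t_0}(1)|}{t\phi\,(1-t^{-2/5})}.
$$
Off $G$ we use $|\hat\lambda|\le\log t$. The error bound now follows from (B.5). The bound for $e^{\hat\lambda}$ holds because $\hat\lambda\to\lambda_*$ uniformly on $G$, while $e^{\hat\lambda}\le t$ always.

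**Step 4: the cost.** Put $R_s=Z_s(hc_\delta)/Z_s(1)$, with $R_s=0$ if $Z_s=0$. Then $0\le R_s\le C\ell\delta$. The step starting at time $s$ has conditional expected cost
$$
\sum_AN_A\frac{Z_s(\mathbf 1_Ac_\delta)}{Z_s(A)}\le NR_s+C\ell^6 .
$$
Since $\phi R_s=Z_s(hc_\delta)+R_s(\phi-Z_s(1))$, (B.3) gives
$$
\mathbb E[R_s]\le\delta\big(\mathsf a+C\ell^2t^{-1/2}\big),\qquad s\ge t_0 .
$$
The steps before $t_0$ contribute $O(N\ell t_0+t\ell^7)$. Summing over all steps proves the cost bound.

There are at most $2t\ell$ steps, each with at most $N\ell+C\ell^6$ restarts. Each restart produces $O(1)$ collisions and atoms in expectation. Resampling by the alias method takes time linear in the numbers of atoms and samples. The total expected work is therefore $O(\ell^2Nt)$. ∎

## Appendix C. Choosing the design

*Proof of Lemma 4.3.* Fix $M\ge1$ and $\delta$. Let $H$ be $\sqrt{\mathcal V/\alpha}$ truncated to $[1/M,M]$, with $H=M$ where $\alpha=0$. Considering the three ranges of the truncation gives
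$$
H\alpha+\mathcal V/H\le2\sqrt{\alpha\mathcal V}+(\alpha+\mathcal V)/M.\tag{C.1}
$$

Let $H_\ell$ and $\varphi_\ell$ be the $\nu$-averages of $H$ and $\varphi$ over the cells of $\mathcal A_\ell$, with $H_\ell=1$ on null cells. They converge to $H$ and $\varphi$ in $L^2(\nu)$. Indeed, cell averaging is a contraction, and it converges on the dense subspace of uniformly continuous functions.

For large $\ell$, the pair $(\delta,H_\ell)$ is a design of size $\ell$. Writing $v_\delta(x)=\operatorname{Var}_x(W_\delta)$, it has
$$
\mathsf a+\mathsf b=\frac1\delta\,\nu\Big(H_\ell c_\delta+\frac{v_\delta+(\varphi-\varphi_\ell)^2}{H_\ell}\Big)\ \xrightarrow[\ell\to\infty]{}\ \nu\Big(H\frac{c_\delta}\delta+\frac{v_\delta}{\delta H}\Big).
$$

For bounded $g$, (2.1) gives $\|\psi_sg-\mathtt U_sg\|=O(s)$. Also $\mathtt U_sg\to g$ in $L^1(dx)$ as $s\to0$, by continuity of translations. The convergence holds in $L^1(\nu)$ too, by boundedness and absolute continuity. Together with Lemma A.1, this shows that $c_\delta/\delta\to\alpha$ and $v_\delta/\delta\to\mathcal V$ in $L^1(\nu)$. Let $\delta\to0$, apply (C.1), and then let $M\to\infty$. ∎

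*Proof of Lemma 4.4.* Consider the statistics of one experiment,
$$
S=\sum_j\mathbf 1_A(x_j)\,\zeta_j,\qquad A\in\mathcal A_\ell\cup\{E\},\quad \zeta_j\in\{1,\,C_j,\,Y_j,\,Y_j',\,Y_jY_j'\}.
$$
Over all values of $\delta$ there are $O(\ell^7)$ of them. Lemma A.1 and the conditional Minkowski inequality give $\|S\|_p\le e^{C_p\ell}=t^{o(1)}$. By (B.1) and Markov's inequality, all their empirical means lie within $t^{-1/3}$ of their expectations, except with probability $O(t^{-k})$ for every $k$. Work on this event.

Write $f(x)=\mathbb E[\zeta_j\mid x_j=x]$. By (PF),
$$
\mathbb E[S]=\mu\big(\psi_\ell[\mathbf 1_Af]\big)=e^{\lambda_*\ell}\phi\,\big(\nu(\mathbf 1_Af)+O(e^{-\gamma\ell}\|f\|)\big).
$$
For $\zeta_j=1$ and $\zeta_j=C_j$, we have $f=1$ and $f=c_\delta$ respectively. For $Y_j$ and $Y_j'$,
$$
f=\psi_\ell1=e^{\lambda_*\ell}\big(\varphi+O(e^{-\gamma\ell})\big).
$$
For $Y_jY_j'$, conditional independence gives
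$$
f(x)=\mathbb E_x\big[X_\delta(\psi_{\ell-\delta}1)^2\big]=e^{2\lambda_*\ell}\big(\mathbb E_x[W_\delta^2]+O(e^{-\gamma\ell})\big).
$$

Since $\ell\le\sqrt{\log t}$, we have $t^{-1/3}e^{C\ell}=o(e^{-\gamma\ell})$ for every $C$. So the sampling errors are negligible, and $\bar Y=e^{\lambda_*\ell}(1+O(e^{-\gamma\ell}))$. Up to errors $O(e^{-\gamma\ell})$, we obtain
$$
\operatorname{av}(\mathbf 1_A)\approx\nu(A),\qquad \operatorname{av}(\mathbf 1_AC_j)\approx\nu(\mathbf 1_Ac_\delta),\qquad \frac{\operatorname{av}(\mathbf 1_AY_j)}{\bar Y}\approx\nu(\mathbf 1_A\varphi),
$$
$$
\frac{\operatorname{av}(\mathbf 1_AY_j')}{\bar Y}\approx\nu(\mathbf 1_A\varphi),\qquad \frac{\operatorname{av}(\mathbf 1_AY_jY_j')}{\bar Y^2}\approx\int_A\mathbb E_x[W_\delta^2]\,\nu(dx).
$$

The quadratics in $y$ that define $\delta\hat b_A$ and $\delta b_A$ therefore differ by $O(\ell^2e^{-\gamma\ell})$ on $[0,\ell]$. For large $\ell$, this interval contains $y_A$. Hence
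$$
|\hat a_A-a_A|+|\hat b_A-b_A|=O(\ell^3e^{-\gamma\ell}).
$$
Summing over $O(\ell^6)$ cells, with weights at most $\ell$, gives the stated bound. By Lemma A.1, the expected work is at most $te^{C\ell}=t^{1+o(1)}$. ∎

## Appendix D. The lower bound for analog algorithms

*Proof of Theorem 5.1.*

**Step 1: a least favourable family.** Let $g=\min(M,\sqrt{\alpha/\mathcal V})$, with $g=M$ where $\mathcal V=0$. As $M\to\infty$, $\nu(g\mathcal V)$ increases to $\sqrt{K_*}$. Fix $M$ and $\kappa$ such that $\sqrt K<\kappa<\nu(g\mathcal V)$.

The function $u(x,z)=g(x)\Delta(x,z)$ is bounded, by $L$ say. It satisfies
$$
\int q(x,dz)\,u^2\le\alpha(x),\qquad\int q(x,dz)\,u\Delta=g(x)\mathcal V(x).
$$
Put $q_\theta=e^{\theta u}q$ for $|\theta|\le\theta_0$, and write $\lambda_\theta=\lambda_*(q_\theta)$. By Lemma A.2, applied in particular with (A.1) to the pair $q_\theta,q_{\theta'}$,
$$
\lambda_{\theta'}-\lambda_\theta=(\theta'-\theta)\big(\nu(g\mathcal V)+o(1)\big),
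$$
uniformly as $\theta_0\to0$. Choose $\theta_0>0$ so small that all these media are admissible and within distance $\eta$ of $q$, that $K':=e^{4\theta_0L}K<\kappa^2$, and that
$$
\lambda_{\theta'}-\lambda_\theta\ge\kappa(\theta'-\theta)\qquad\text{for }\theta<\theta'.\tag{D.1}
$$

**Step 2: information is bounded by cost.** Let $\mathbb P_\theta$ be the law of the whole transcript under $q_\theta$, including the private randomness. Put $w=\theta'-\theta$. For one request, let $T$ be the duration of the flight and $(x_s)$ its path. The log-likelihood ratio of $\theta$ against $\theta'$ is
$$
-w\,u(x_T,z)\,\mathbf 1_{\{\text{collision}\}}+\int_0^T(\sigma_{\theta'}-\sigma_\theta)(x_s)\,ds .
$$
By compensation, its mean under $q_\theta$ is
$$
\mathbb E_\theta\int_0^T\!\!\int q_\theta(x_s,dz)\,(e^{wu}-1-wu)\,ds\le\frac{w^2}2e^{4\theta_0L}\,\mathbb E_\theta\int_0^T\alpha_\theta(x_s)\,ds .
$$
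We used $e^y-1-y\le\frac12y^2e^{|y|}$ and $\int q_\theta u^2\le e^{\theta_0L}\alpha\le e^{2\theta_0L}\alpha_\theta$. The last expectation is the expected cost of the request.

Apply the chain rule for relative entropy to the first $n$ requests, and let $n\to\infty$. This gives
$$
\mathrm{KL}(\mathbb P_\theta\,\|\,\mathbb P_{\theta'})\le\tfrac12w^2e^{4\theta_0L}\,\mathbb E_\theta[\mathtt{Cost}].
$$
Let $G_\varepsilon$ be the set of $\theta\in[-\theta_0,\theta_0]$ for which (5.1) holds with $q'=q_\theta$. Then, for every $\theta'\in[-\theta_0,\theta_0]$,
$$
\mathrm{KL}(\mathbb P_\theta\,\|\,\mathbb P_{\theta'})\le\frac{K'(\theta'-\theta)^2}{2\varepsilon^2},\qquad\theta\in G_\varepsilon.\tag{D.2}
$$

**Step 3: $G_\varepsilon$ contains only short intervals.** Suppose that $[\theta_1,\theta_2]\subset G_\varepsilon$. Truncate $\hat\lambda$ to $[\lambda_{\theta_1},\lambda_{\theta_2}]$, and let $R$ be the length of this interval. The truncation does not increase the error for $\theta\in[\theta_1,\theta_2]$. With $m(\theta)=\mathbb E_\theta[\hat\lambda]$, we have $|m(\theta)-\lambda_\theta|\le\varepsilon$ and $\operatorname{Var}_\theta(\hat\lambda)\le\varepsilon^2$ there.

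Take $\theta<\theta'=\theta+w$ in $[\theta_1,\theta_2]$, and $y>0$. The variational inequality for relative entropy gives
$$
y\big(m(\theta')-m(\theta)\big)\le\mathrm{KL}(\mathbb P_{\theta'}\|\mathbb P_\theta)+\log\mathbb E_\theta\big[e^{y(\hat\lambda-m(\theta))}\big]\le\frac{K'w^2}{2\varepsilon^2}+\frac{y^2\varepsilon^2}2e^{yR}.
$$
Choosing $y=w\sqrt{K'}/\varepsilon^2$ yields
$$
m(\theta')-m(\theta)\le\tfrac12w\sqrt{K'}\,(1+e^{yR}).
$$
Sum over a subdivision of $[\theta_1,\theta_2]$ and let its mesh tend to zero. We get $m(\theta_2)-m(\theta_1)\le\sqrt{K'}(\theta_2-\theta_1)$. Together with (D.1), this implies
$$
\theta_2-\theta_1\le\frac{2\varepsilon}{\kappa-\sqrt{K'}}.\tag{D.3}
$$
For small $\varepsilon$, therefore, $G_\varepsilon$ cannot be all of $[-\theta_0,\theta_0]$, whatever the algorithm. This proves part 1.

**Step 4: a fixed medium.** Each $G_\varepsilon$ is closed. Indeed, let $\theta_j\in G_\varepsilon$ converge to $\theta$. By (D.2) and Pinsker's inequality, $\mathbb P_{\theta_j}\to\mathbb P_\theta$ in total variation. Also $\lambda_{\theta_j}\to\lambda_\theta$. Both inequalities in (5.1) pass to the limit, by truncation and monotone convergence.

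If part 2 failed, the closed sets $\bigcap_{\varepsilon\le1/n}G_\varepsilon$, for $n\ge1$, would cover $[-\theta_0,\theta_0]$. By Baire's theorem, one of them would contain an interval of positive length. This contradicts (D.3) as $\varepsilon\to0$. ∎

## Appendix E. The lower bound for table algorithms

*Proof of Theorem 5.2.* Let $n\ge1$ be the least integer that bounds the expected number of queries for all the media in the statement. We may assume it is finite. Put $m=4n$ and $v_*=\nu(\mathcal V)>0$.

Since $\nu$ has a density, $D$ can be cut into slabs $D_1,\dots,D_m$ such that the sets $E_i=D_i\times V$ satisfy $\nu(\mathbf 1_{E_i}\mathcal V)=v_*/m$. For $\omega\in\{-1,1\}^m$, define
$$
q_\omega(x,dz)=\big(1+\theta\omega_i\Delta(x,z)\big)\,q(x,dz),\qquad x\in E_i .
$$
For small $\theta>0$, independently of $m$, all these media are admissible and within distance $\eta$ of $q$.

Let $\omega^i$ be $\omega$ with its $i$-th sign reversed. Applying (A.1) to $q_\omega$ and $q_{\omega^i}$ gives
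$$
\tfrac12\omega_i(\lambda_\omega-\lambda_{\omega^i})=\theta\,\nu_\omega(\mathbf 1_{E_i}F_{\omega,i}),
$$
where
$$
F_{\omega,i}(x)=\frac1{\nu_\omega(\varphi_{\omega^i})}\int q(x,dz)\,\Delta(x,z)\big(z(\varphi_{\omega^i})-\varphi_{\omega^i}(x)\big).
$$
By Lemma A.2, as $\theta\to0$, we have $F_{\omega,i}\to\mathcal V$ uniformly and $\nu_\omega\to\nu$ in total variation. Both limits are uniform in $m$, $\omega$ and $i$. Since the sets $E_i$ are disjoint, we can fix $\theta$, independently of $m$, so that for every $\omega$ and every $U\subset\{1,\dots,m\}$ with $|U|\ge m/2$,
$$
\sum_{i\in U}\tfrac12\omega_i(\lambda_\omega-\lambda_{\omega^i})\ge\theta v_*/4.\tag{E.1}
$$

Now choose $\omega$ uniformly at random. Each query can be answered by revealing one sign. Let $\mathcal T$ record the private randomness and the revealed signs, and let $U$ be the set of unrevealed indices. By Markov's inequality, $|U|\ge m/2$ with probability at least $1/2$.

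Given $\mathcal T$, the estimate $\hat\lambda$ is determined and the signs $(\omega_i)_{i\in U}$ are independent and uniform. For $i\in U$, put
$$
\beta_i=\mathbb E[\omega_i\lambda_\omega\mid\mathcal T]=\mathbb E\big[\tfrac12\omega_i(\lambda_\omega-\lambda_{\omega^i})\mid\mathcal T\big].
$$
On the event $|U|\ge m/2$, Bessel's inequality, the Cauchy–Schwarz inequality and (E.1) give
$$
\mathbb E[(\hat\lambda-\lambda_\omega)^2\mid\mathcal T]\ge\sum_{i\in U}\beta_i^2\ge\frac1m\Big(\sum_{i\in U}\beta_i\Big)^2\ge\frac{\theta^2v_*^2}{16m}.
$$
Taking expectations yields $\varepsilon^2\ge\theta^2v_*^2/(128n)$, which proves the theorem. ∎
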